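\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main theorem}

\DeclareMathOperator{\Res}{Res}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the uniform asymptotics for the\\ moment polynomials of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2k$-th moment of the Riemann zeta function on the critical line is
conjecturally described by a polynomial of degree $k^2$, which Conrey, Farmer,
Keating, Rubinstein, and Snaith defined by a $2k$-fold residue. Hiary and
Rubinstein found a uniform asymptotic for its first $k^{\beta}$ coefficients,
for any fixed $\beta<1$.

We give a short, self-contained proof of their theorem. It rests on one
recursion for power sums and on second order Taylor expansions of the Euler
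factors. The same argument gives their error term for all of the first $k$
coefficients, with an absolute constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Asymptotic formulas for the $2k$-th moment of $|\zeta(1/2+it)|$, with $k$ a
positive integer, are classical in two cases. The case $k=1$ is due to Hardy and
Littlewood~\cite{HL} and Ingham~\cite{I}, and the case $k=2$ to Ingham~\cite{I}
and Heath-Brown~\cite{HB}. For general $k$, Keating and Snaith~\cite{KS}
predicted the leading term. Conrey, Farmer, Keating, Rubinstein, and
Snaith~\cite{CFKRS1} then predicted the lower terms as well, in the form
\begin{equation}
    \int_0^T |\zeta(1/2+it)|^{2k}\,dt \sim
    \int_0^T P_k\Big(\log\frac{t}{2\pi}\Big)\,dt\,,\qquad
    P_k(x)=\sum_{r=0}^{k^2} c_r(k)\,x^{k^2-r}\,.
\end{equation}

To define $P_k$, let $z=(z_1,\ldots,z_{2k})$, let
$\Delta(z)=\prod_{i<j}(z_j-z_i)$, and introduce the power sums of the two halves
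of $z$:
\begin{equation}
    s_m:=\sum_{i=1}^k z_i^m\,,\qquad s_m':=\sum_{i=1}^k z_{k+i}^m\,,\qquad
    \ell:=\frac{s_1-s_1'}{2}\,.
\end{equation}
In particular $s_0=s_0'=k$. Write $\Res$ for the residue at the origin in all the
variables present, that is, for the coefficient of $\prod_i z_i^{-1}$. For a
power series $f(z)$, put
\begin{equation}\label{eq:L}
    L_x(f):=\frac{(-1)^k}{k!^2}\,\Res\,
    \frac{\Delta^2(z)\,e^{x\ell}\,f(z)}
    {\prod_{i,j=1}^k(z_i-z_{k+j})\,\prod_{i=1}^{2k}z_i^{2k}}\,.
\end{equation}
Then $P_k(x):=L_x(R)$, where
\begin{equation}\label{eq:R}
    R(z):=A(z)\prod_{i,j=1}^k (z_i-z_{k+j})\,\zeta(1+z_i-z_{k+j})\,.
\end{equation}
Here $A=\prod_p A_p$ is the arithmetic factor. With $e(\theta)=e^{2\pi i\theta}$,
its local factors are
\begin{align}
    A_p(z)&:=I_p(z)\prod_{i,j=1}^k\big(1-p^{-1-z_i+z_{k+j}}\big)\,,\label{eq:Ap}\\
    I_p(z)&:=\int_0^1\prod_{j=1}^k
    \Big(1-\frac{e(\theta)}{p^{1/2+z_j}}\Big)^{-1}
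    \Big(1-\frac{e(-\theta)}{p^{1/2-z_{k+j}}}\Big)^{-1}d\theta\,.
\end{align}
The leading coefficient is known (\cite[\S2.7]{CFKRS1}, \cite[\S2.1]{CFKRS2}) to be
\begin{equation}\label{eq:c0}
    c_0(k)=\frac{a_kg_k}{k^2!}\,,\qquad a_k:=A(0)>0\,,\qquad
    g_k:=k^2!\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}\,.
\end{equation}
Exact formulas for the other coefficients are given in \cite{CFKRS2} and
\cite{D}, and numerical values in \cite{RY}. Their behavior as $k$ and $r$ grow
together was first studied by Hiary and Rubinstein~\cite{HR}.

\subsection{Results}

The function $A$ is symmetric in each half of $z$, and is unchanged by the
substitution $z_i\leftrightarrow -z_{k+i}$ $(1\le i\le k)$. So the linear term
of $\log A$ has the form $B_k(s_1-s_1')$. Since $t\zeta(1+t)=1+\gamma t+\cdots$,
where $\gamma$ is Euler's constant, we get
\begin{equation}\label{eq:tau}
    \log R=\log a_k+\tau_k\,\ell+\cdots\,,\qquad \tau_k:=2B_k+2\gamma k\,.
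\end{equation}

\begin{main}
As $k\to\infty$, we have $\tau_k=4k\log k+O(k)$ and, uniformly in $0\le r\le k$,
\begin{align}
    c_r(k)&=\tau_k^r\binom{k^2}{r}\,c_0(k)
    \left[1+O\Big(\frac{r^2}{k^2}\Big)\right]\label{eq:main1}\\
    &=\frac{\tau_k^r\,k^{2r}}{r!}\,c_0(k)
    \left[1+O\Big(\frac{r^2}{k^2}\Big)\right].\label{eq:main2}
\end{align}
The implied constants are absolute. In particular, if $\beta<1$ and
$0\le r\le k^{\beta}$, then both error terms are $O(k^{2(\beta-1)})$.
\end{main}

\noindent
Remarks: 1) The main theorem of \cite{HR} is the case $r\le k^{\beta}$, with
$\tau_k\sim4k\log k$ and with constants that may depend on $\beta$. The version
above is an asymptotic formula whenever $r=o(k)$. Both are unconditional
statements about the polynomial $P_k$.

\smallskip\noindent
2) If $z_1=\cdots=z_k=t$ and the other variables vanish, then
$A_p=(1-p^{-1-t})^{k^2}F(k,k;1;p^{-1-t})$, where $F$ is the Gauss hypergeometric
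function. Logarithmic differentiation at $t=0$ gives
\begin{equation}
    B_k=k\sum_p\left(\frac{\log p}{p-1}
    -\frac{F(k+1,k+1;2;1/p)}{F(k,k;1;1/p)}\,\frac{\log p}{p}\right).
\end{equation}
This Taylor coefficient is the $B_k$ used throughout \cite{HR}, although the
series displayed for it in the arXiv version lacks the factor $k$ in the second
term. We will not need the series.

\medskip

The starting point of the proof is that of \cite{HR}. The linear term in
\eqref{eq:tau} merely shifts $x$ by $\tau_k$, so the task is to show that the
remaining factor of $R$ has little effect. In \cite{HR} that factor is expanded
in monomials. The residue of each monomial is bounded by means of two
combinatorial algorithms, and each Taylor coefficient of $\log A$ is bounded by a
long analysis of binomial sums.

We expand in power sums instead. The residues then satisfy a recursion whose
largest terms cancel identically, and a short induction bounds them. We build
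these bounds into a submultiplicative norm, so that the Euler product can be
estimated as a whole. In this norm, the integrand of $I_p$ differs from its value
at $z=0$ by a bounded factor, even for the small primes. Thus the small primes,
which take the most work in \cite{HR}, need only the estimate
$e^Z=1+Z+O(Z^2)$.

Several ingredients come from earlier work. The identity \eqref{eq:identity} and
the reduction to half of the variables in Lemma~\ref{lem:half} are from
\cite[\S\S2--3]{HR}, and are reproved here. Splitting the primes at a multiple of
$k^2$ follows \cite{CG} and \cite{HR}. Power sums were applied to $P_k$ by
Dehaye~\cite{D}, who did not pursue uniform bounds. Lemma~\ref{lem:loop} is the
usual loop equation of the Laguerre ensemble, taken at a negative value of the
parameter (see \cite{FRW} and \cite[Lemma~7.1]{CMOS}). Its counterpart for
monomials is \cite[Lemma~4.1]{HR}. The numbers bounded in Lemma~\ref{lem:size}
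are normalized symmetric group characters of square shape, for which there are an
exact formula \cite{S} and general bounds \cite{RS,FS}; we use none of these.
The centering in \S\ref{sec:small} is the standard device of exponential tilting.

Apart from \eqref{eq:c0} and the analyticity of $t\zeta(1+t)$ at $0$, we quote
only the estimates of Chebyshev and Mertens:
\begin{equation}\label{eq:primes}
    \pi(y)\ll\frac{y}{\log y}\,,\qquad
    \sum_{p\le y}\frac{\log p}{p}=\log y+O(1)\qquad(y\ge2)\,.
\end{equation}

\subsection{A numerical check}

Since $\tau_k=c_1(k)/(k^2c_0(k))$ by \eqref{eq:identity} below, the estimate for
$\tau_k$ can be compared with Table~1 of \cite{HR}. For $k=10,20,30,40,50$, that
table gives $(\tau_k-4k\log k)/k\approx-2.57$, $-2.67$, $-2.69$, $-2.69$,
$-2.70$, in keeping with an error of size $O(k)$.

\section{Proof of the main theorem}\label{sec:proof}

From now on $k$ is sufficiently large, implied constants are absolute, and
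\begin{equation}
    \delta:=1/\log k\,.
\end{equation}
We write $f_n$ for the homogeneous part of degree $n$ of a power series $f(z)$,
and we set $L:=L_1$ and $\langle f\rangle:=L(f)/L(1)$.

We first define two norms. Call $f$ \emph{bisymmetric} if it is symmetric in
$z_1,\ldots,z_k$ and also in $z_{k+1},\ldots,z_{2k}$. Each $f_n$ is then a linear
combination $\sum_j b_j\pi_j$, where the $\pi_j$ are products of total degree $n$
of the $s_m$ and $s_m'$ with $m\ge1$. Give $s_m$ and $s_m'$ a weight
$\omega_m>0$, and let the weight $\omega(\pi)$ of a product be the product of the
weights of its factors. The norm of $f_n$ is the least value of
$\sum_j|b_j|\,\omega(\pi_j)$ over all such representations, and the norm of $f$
is the sum of the norms of the $f_n$. Our two choices of weights are
\begin{equation}\label{eq:weights}
\begin{aligned}
    \|\cdot\|\;&:\quad \omega_1=\delta\,,\quad \omega_m=\delta^m/k\quad(m\ge2)\,,\\
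    \|\cdot\|_*&:\quad \omega_m=k\,\delta^m\quad(m\ge1)\,.
\end{aligned}
\end{equation}
Multiplying representations shows that both norms are submultiplicative. Each is
an $\ell^1$-sum of norms on finite-dimensional spaces, so the series of finite
norm form a Banach algebra. The norm $\|f\|_*$ dominates both $\|f\|$ and the
supremum of $|f|$ on the polydisc $|z_i|\le\delta$.

The ratio of the two weights is $1/k$ for $m=1$ and $1/k^2$ for $m\ge2$. A
product of degree at least $2$ has either two factors or a factor with $m\ge2$.
Therefore
\begin{equation}\label{eq:compare}
    \|f\|\le\frac{\|f\|_*}{k}\quad\text{if } f_0=0\,,\qquad\quad
    \|f\|\le\frac{\|f\|_*}{k^2}\quad\text{if } f_0=f_1=0\,.
\end{equation}

\begin{proof}[Proof of the main theorem]
By \eqref{eq:tau}, we may write
\begin{equation}\label{eq:Q}
    R=a_k\,e^{\tau_k\ell}\,Q\,,\qquad Q=1+Q_2+Q_3+\cdots\,,
\end{equation}
with $Q$ bisymmetric. Thus $P_k(x)=a_kL_{x+\tau_k}(Q)$. In \eqref{eq:L}, the
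quotient $\Delta^2(z)/\prod(z_i-z_{k+j})$ is a homogeneous polynomial of degree
$2k(2k-1)-k^2$, so the residue sees only the part of $e^{x\ell}f$ of degree
$k^2$. Hence $L_x(f_n)=x^{k^2-n}L(f_n)$ for $n\le k^2$, and $L_x(f_n)=0$ for
$n>k^2$. It follows that $a_kL(1)=c_0(k)$, which is non-zero by \eqref{eq:c0},
and that
\[
    P_k(x)=c_0(k)\sum_{n=0}^{k^2}\langle Q_n\rangle\,(x+\tau_k)^{k^2-n}\,.
\]
The coefficient of $x^{k^2-r}$ is
\begin{equation}\label{eq:identity}
    c_r(k)=c_0(k)\left[\tau_k^r\binom{k^2}{r}
    +\sum_{n=2}^r\tau_k^{r-n}\binom{k^2-n}{r-n}\langle Q_n\rangle\right].
\end{equation}
We use two bounds, which are proved in the remaining sections.

\begin{itemize}
\item First bound (Theorem~\ref{thm:first}): if $f$ is bisymmetric and
homogeneous of degree $n\le k$, then $|\langle f\rangle|\le(k^2\log k)^n\,\|f\|$.

\item Second bound (Theorem~\ref{thm:second}): $\|Q\|\ll1$, and
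$\tau_k=4k\log k+O(k)$.
\end{itemize}

In particular, $\tau_k\ge k\log k$. For $n\le r\le k$ we also have
\[
    \binom{k^2-n}{r-n}\Big/\binom{k^2}{r}=\prod_{j=0}^{n-1}\frac{r-j}{k^2-j}
    \le\Big(\frac{r}{k^2}\Big)^n.
\]
So \eqref{eq:identity} gives
\[
    \left|\frac{c_r(k)}{\tau_k^r\binom{k^2}{r}c_0(k)}-1\right|
    \le\sum_{n=2}^r\Big(\frac{r\log k}{\tau_k}\Big)^n\|Q_n\|
    \le\frac{r^2}{k^2}\,\|Q\|\ll\frac{r^2}{k^2}\,,
\]
which is \eqref{eq:main1}. Formula \eqref{eq:main2} follows, because
$r!\,k^{-2r}\binom{k^2}{r}=\prod_{j<r}(1-j/k^2)$ lies between $1-r^2/k^2$ and $1$.
\end{proof}

\section{Reduction to the first half}

\begin{lem}\label{lem:half}
{\rm(a)} For every power series $f$ and every $m\ge1$, we have
$L(s_m'f)=-L(s_mf)$.

{\rm(b)} There is a constant $\kappa_k$ such that, for every polynomial $g$ in
$z_1,\ldots,z_k$,
\[
    L(g)=\kappa_k\Res(g\,\Phi)\,,\qquad
    \Phi:=\frac{\Delta^2(z_1,\ldots,z_k)\,e^{s_1}}{\prod_{i=1}^kz_i^{2k}}\,.
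\]
\end{lem}

\begin{proof}
(a) Since $\prod(z_i-z_{k+j})$ divides $\Delta(z)$, the number $L((s_m+s_m')f)$ is
the residue of a power series times $(s_m+s_m')\Delta(z)/\prod_iz_i^{2k}$. The
polynomial $(s_m+s_m')\Delta(z)$ is antisymmetric in all $2k$ variables, so each
of its monomials has $2k$ distinct exponents. Their sum exceeds
$0+1+\cdots+(2k-1)$, so one of them is at least $2k$. There is then no pole in
the corresponding variable, and the residue is zero.

(b) The series $e^{s_1}-e^{\ell}$ is divisible by $s_1+s_1'$. By (a), we may
therefore replace $e^{\ell}$ by $e^{s_1}$ in the definition of $L(g)$. Next,
\[
    \frac{\Delta^2(z)}{\prod(z_i-z_{k+j})}=\Delta^2(z_1,\ldots,z_k)\cdot
    \Big[\Delta^2(z_{k+1},\ldots,z_{2k})\prod_{i,j=1}^k(z_i-z_{k+j})\Big].
\]
The residue in the last $k$ variables extracts the coefficient of
$(z_{k+1}\cdots z_{2k})^{2k-1}$ from the bracket. The bracket is homogeneous of
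degree $k(2k-1)$, so this coefficient does not involve $z_1,\ldots,z_k$.
\end{proof}

\section{A recursion for the power sums}

Let $D_m:=\sum_{i=1}^kz_i^m\,\partial/\partial z_i$. This is a derivation, and
$D_ms_b=b\,s_{b+m-1}$.

\begin{lem}\label{lem:loop}
For every polynomial $g$ in $z_1,\ldots,z_k$,
\begin{align}
    \langle s_1g\rangle&=k^2\langle g\rangle-\langle D_1g\rangle\,,\label{eq:loop1}\\
    \langle s_mg\rangle&=-\sum_{a=1}^{m-2}\langle s_a\,s_{m-1-a}\,g\rangle
    -\langle D_mg\rangle\qquad(m\ge2)\,.\label{eq:loop2}
\end{align}
\end{lem}

\begin{proof}
Let $m\ge1$. For $i\le k$, the logarithmic derivative of $\Phi$ in $z_i$ is
$1-2k/z_i+2\sum_{j\le k,\,j\ne i}(z_i-z_j)^{-1}$. Hence
\begin{align*}
    \frac1\Phi\sum_{i=1}^k\frac{\partial}{\partial z_i}(z_i^mg\,\Phi)
    &=D_mg+\Big(s_m-2k\,s_{m-1}+m\,s_{m-1}
      +\sum_{i\ne j}\frac{z_i^m-z_j^m}{z_i-z_j}\Big)g\\
    &=D_mg+\Big(s_m-2k\,s_{m-1}+\sum_{a=0}^{m-1}s_a\,s_{m-1-a}\Big)g\,.
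\end{align*}
A partial derivative has no residue. So by Lemma~\ref{lem:half}(b), $L$ vanishes
on the last expression. If $m=1$, the bracket is $s_1-k^2$. If $m\ge2$, the terms
$a=0$ and $a=m-1$ cancel $-2k\,s_{m-1}$.
\end{proof}

\begin{lem}\label{lem:size}
Let $w_1:=k^2$, and let $w_m:=k^{2m-1}$ for $m\ge2$. If $m_1,\ldots,m_d\ge1$ and
$n:=m_1+\cdots+m_d\le k$, then
\[
    |\langle s_{m_1}\cdots s_{m_d}\rangle|\le w_{m_1}\cdots w_{m_d}\,.
\]
\end{lem}

\begin{proof}
We use induction on $n$, starting from $\langle1\rangle=1$. Put $m=m_1$,
$g=s_{m_2}\cdots s_{m_d}$, and $w=w_{m_2}\cdots w_{m_d}$. If $m=1$, then
\eqref{eq:loop1} gives $\langle s_1g\rangle=(k^2-n+1)\langle g\rangle$, which is at
most $k^2w$ in absolute value.

Let $m\ge2$. The polynomial $D_mg$ is a sum of $m_2+\cdots+m_d=n-m$ products,
counted with multiplicity. Each comes from $g$ by changing one factor $s_b$ into
$s_{b+m-1}$. So the right side of \eqref{eq:loop2} has $(m-2)+(n-m)<k$ terms, all
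of degree $n-1$. Since
\[
    w_a\,w_{m-1-a}\le k^{2m-2}\,,\qquad w_{b+m-1}\le k^{2m-2}\,w_b\,,
\]
the induction hypothesis bounds each term by $k^{2m-2}w$. The total is at most
$k^{2m-1}w=w_mw$.
\end{proof}

\begin{thm}\label{thm:first}
If $f$ is bisymmetric and homogeneous of degree $n\le k$, then
$|\langle f\rangle|\le(k^2/\delta)^n\,\|f\|$.
\end{thm}

\begin{proof}
Let $\pi$ be a product of power sums of total degree $n$. By
Lemma~\ref{lem:half}(a), changing each $s_m'$ into $s_m$ affects only the sign of
$\langle\pi\rangle$. The weights of $\|\cdot\|$ satisfy
$w_m=(k^2/\delta)^m\omega_m$, so Lemma~\ref{lem:size} gives
$|\langle\pi\rangle|\le(k^2/\delta)^n\omega(\pi)$. Apply this to each term of an
optimal representation of $f$.
\end{proof}

\section{The arithmetic factor and the product of zetas}

Let $y:=Ck^2$, where $C\ge1$ is an absolute constant to be fixed in
\S\ref{sec:large}. A prime is \emph{small} if $p\le y$, and \emph{large}
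otherwise. We may assume $\delta\le1/8$. For a given prime $p$, put
\[
    q:=p^{\delta-1/2}\le2^{-3/8}\,,\qquad
    U_n:=\sum_{i=1}^kp^{-n(1/2+z_i)}\,,\qquad
    V_n:=\sum_{i=1}^kp^{-n(1/2-z_{k+i})}\,.
\]
The expansion $U_n=p^{-n/2}\sum_{m\ge0}(-n\log p)^ms_m/m!$ and the inequality
$e^u-1\le ue^u$ give
\begin{equation}\label{eq:U}
    \|U_n\|_*\le k\,q^n\,,\qquad
    \|U_n-U_n(0)\|_*\le k\,q^n\,n\,\delta\log p\,.
\end{equation}
The same bounds hold for $V_n$. Expanding the logarithms of the factors in $I_p$
and $A_p$, we have
\begin{gather}
    I_p=\int_0^1e^{W_p(\theta)}\,d\theta\,,\qquad
    W_p(\theta):=\sum_{n\ge1}\frac{e(n\theta)\,U_n+e(-n\theta)\,V_n}{n}\,,\\
    A_p=I_p\,\exp\Big(-\sum_{n\ge1}\frac{U_nV_n}{n}\Big)\,.\label{eq:ApUV}
\end{gather}
By \eqref{eq:U}, these series converge in $\|\cdot\|_*$, uniformly in $\theta$.

We split $R$ into three factors: the $I_p$ for small $p$, the $A_p$ for large
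$p$, and the rest.

\subsection{Contribution of the small primes}\label{sec:small}

\begin{lem}\label{lem:small}
We have $\prod_{p\le y}I_p/I_p(0)=e^{H'}J$, where
\[
    H'(0)=0\,,\quad\|H'\|_*\ll k^2\delta\,,\qquad
    J=1+J_2+J_3+\cdots\,,\quad\|J\|\ll1\,.
\]
\end{lem}

\begin{proof}
At $z=0$, the integrand of $I_p$ is $|1-e(\theta)/\sqrt p\,|^{-2k}$, which is
positive. Normalize it to a probability density on $[0,1]$, and let $\E_p$ denote
the average over $\theta$ against this density. Put
\[
    Y_p:=W_p-W_p|_{z=0}\,,\qquad Z_p:=Y_p-\E_pY_p\,.
\]
Then
\[
    I_p/I_p(0)=\E_p\,e^{Y_p}=e^{\E_pY_p}\,\E_p\,e^{Z_p}\,,
\]
so we take $H':=\sum_{p\le y}\E_pY_p$ and $J:=\prod_{p\le y}\E_p\,e^{Z_p}$.

For $p\le y$ we have $\delta\log p\ll1$, and hence $q\ll p^{-1/2}$. By
\eqref{eq:U}, uniformly in $\theta$,
\begin{equation}\label{eq:Y}
    \|Y_p\|_*\le2k\delta\log p\,\sum_{n\ge1}q^n\ll\frac{k\delta\log p}{\sqrt p}\,.
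\end{equation}
Summing with the aid of \eqref{eq:primes} gives
$\|H'\|_*\ll k\delta\sqrt y\ll k^2\delta$.

Neither $Y_p$ nor $Z_p$ has a constant term. So \eqref{eq:compare} and
\eqref{eq:Y} give $\|Z_p\|\ll\delta\log p/\sqrt p\ll1$. Since $\E_pZ_p=0$,
\[
    \E_p\,e^{Z_p}=1+\E_p\big(e^{Z_p}-1-Z_p\big)\,.
\]
The last average has no terms of degree $0$ or $1$, and its norm $\|\cdot\|$ is
$O(\delta^2(\log p)^2/p)$. Therefore $J$ has the stated form, and
\[
    \log\|J\|\le O\Big(\delta^2\sum_{p\le y}\frac{(\log p)^2}{p}\Big)
    =O\big(\delta^2(\log y)^2\big)=O(1)\,.\qedhere
\]
\end{proof}

\subsection{Contribution of the large primes}\label{sec:large}

\begin{lem}\label{lem:large}
If $C$ is large enough, then $\prod_{p>y}A_p/A_p(0)=e^{H''}$, where $H''(0)=0$
and $\|H''\|_*\ll k^2\delta$.
\end{lem}

\begin{proof}
In this proof, $O$-terms are measured in $\|\cdot\|_*$. For $p>y$ we have
\[
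    kq\le k\,(Ck^2)^{\delta-1/2}\le e^2C^{-3/8}\,,
\]
which we may assume is at most $1$. By \eqref{eq:U}, $W_p=O(kq)$ and
$\sum_{n\ge2}\|U_nV_n\|_*\ll k^2q^4\le(kq)^3$. By orthogonality,
\[
    \int_0^1W_p\,d\theta=0\,,\qquad
    \frac12\int_0^1W_p^2\,d\theta=\sum_{n\ge1}\frac{U_nV_n}{n^2}\,.
\]
So the two factors in \eqref{eq:ApUV} are
\[
    1+U_1V_1+O\big((kq)^3\big)\qquad\text{and}\qquad1-U_1V_1+O\big((kq)^3\big)\,.
\]
As $U_1V_1=O((kq)^2)$, their product is $A_p=1+O((kq)^3)$, with a constant
independent of $C$. Fix $C$ so large that this forces $\|A_p-1\|_*\le1/2$. Then
$\log A_p=O((kq)^3)$. Since $3\delta-3/2\le-9/8$, partial summation and
\eqref{eq:primes} give
\[
    \sum_{p>y}\|\log A_p\|_*\ll k^3\sum_{p>y}p^{3\delta-3/2}
    \ll\frac{k^3\,y^{3\delta-1/2}}{\log y}\ll k^2\delta\,.
\]
Take $H''$ to be $\sum_{p>y}\log A_p$ with its constant term removed.
\end{proof}

\subsection{The product of zetas}

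By \eqref{eq:R} and \eqref{eq:Ap}, the remaining factor of $R$ is
$\prod_{i,j=1}^kh(z_i-z_{k+j})$, where
\[
    h(t):=t\,\zeta(1+t)\prod_{p\le y}\big(1-p^{-1-t}\big)\,.
\]

\begin{lem}\label{lem:zeta}
We have $\prod_{i,j}h(z_i-z_{k+j})/h(0)=e^{H'''}$, where $H'''(0)=0$ and
$\|H'''\|_*\ll k^2$. The linear part of $H'''$ is $(4k\log k+O(k))\,\ell$.
\end{lem}

\begin{proof}
Write
\[
    \log\frac{h(t)}{h(0)}=\log\big(t\,\zeta(1+t)\big)
    +\sum_{p\le y}\sum_{n\ge1}\frac{1-p^{-nt}}{n\,p^n}=:\sum_{m\ge1}\phi_m\,t^m\,.
\]
The function $\log(t\,\zeta(1+t))=\gamma t+\cdots$ is analytic at $0$ and does
not depend on $k$. So \eqref{eq:primes} gives
\[
    \phi_1=\gamma+\sum_{p\le y}\frac{\log p}{p-1}=2\log k+O(1)\,.
\]
Using $(p^{2n\delta}-1)/(np^n)\le2\delta q^{2n}\log p$, and $q^2\ll1/p$ for small
primes, we also get
\[
    \sum_{m\ge1}|\phi_m|\,(2\delta)^m
    \ll\delta+\sum_{p\le y}\sum_{n\ge1}\frac{p^{2n\delta}-1}{n\,p^n}
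    \ll\delta+\delta\sum_{p\le y}\frac{\log p}{p}\ll1\,.
\]
Now take $H''':=\sum_m\phi_m\sum_{i,j}(z_i-z_{k+j})^m$. The inner sum equals
$\sum_{a=0}^m\binom ma(-1)^{m-a}s_a\,s_{m-a}'$, whose norm $\|\cdot\|_*$ is at
most $k^2(2\delta)^m$. Hence $\|H'''\|_*\ll k^2$. The linear part is
$k\phi_1(s_1-s_1')=2k\phi_1\ell$.
\end{proof}

\subsection{Collecting the bounds}

\begin{thm}\label{thm:second}
We have $\tau_k=4k\log k+O(k)$, and the series $Q$ in \eqref{eq:Q} satisfies
$\|Q\|\ll1$.
\end{thm}

\begin{proof}
Let $H:=H'+H''+H'''$. Lemmas~\ref{lem:small}, \ref{lem:large}, and \ref{lem:zeta}
give
\[
    R=a_k\,e^H J\,,\qquad H(0)=0\,,\qquad\|H\|_*\ll k^2\,.
\]
Since $J$ has no linear term, \eqref{eq:tau} shows that the linear part of $H$ is
$\tau_k\ell$. The linear part of $H'+H''$ is therefore a multiple of $\ell$. That
multiple is $O(k)$, because $\|H'+H''\|_*\ll k^2\delta$ while
$\|\ell\|_*=k\delta$. With Lemma~\ref{lem:zeta}, this proves
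$\tau_k=4k\log k+O(k)$.

Finally, $H-\tau_k\ell$ is the part of $H$ of degree at least $2$. By
\eqref{eq:compare}, $\|H-\tau_k\ell\|\le\|H\|_*/k^2\ll1$. Since
$Q=e^{H-\tau_k\ell}J$, we conclude that
\[
    \|Q\|\le e^{\|H-\tau_k\ell\|}\,\|J\|\ll1\,.\qedhere
\]
\end{proof}

\end{document}
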